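# The Gamma expansion of the level two large deviation rate functional for reversible diffusions in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place at each site of a finite graph of bounded degree a diffusion in a Morse potential at temperature $\epsilon$. Couple neighbouring sites by a weak interaction, which need not vanish with $\epsilon$. The resulting landscape has exponentially many wells. We prove that the Donsker–Varadhan level two functional of this system is equivalent to that of a jump process on the wells whose rates are asymptotically the Eyring–Kramers ones. The error is a factor $1+o(1)$, uniform in the number of sites and in the measure, so the result covers macroscopic fluctuations and all metastable time-scales. We deduce the $\Gamma$-expansion of the rate functional per unit volume on $\mathbb Z^d$. The first two terms are explicit, and the later ones are those of an interacting spin system. For an interaction of order $\epsilon$ and wells of equal depth, the third term is the rate functional of an infinite Glauber dynamics, and its zeros are the Gibbs measures.

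## 1. Introduction

At low temperature, a diffusion in a multi-well potential should behave like a Markov chain which jumps among the wells at the Eyring–Kramers rates. This principle underlies kinetic Monte Carlo simulations [9] and the description of materials by stochastic lattice models. We establish it here, at the level of large deviations, for systems of arbitrary size.

Consider the equation
$$dx(t)=-\nabla U(x(t))\,dt+\sqrt{2\epsilon}\,dw_t, \tag{1.1}$$
and let $\mathcal I_\epsilon$ be the Donsker–Varadhan rate functional of its empirical measure [12]. For a fixed Morse function $U$, sharp transition times were obtained in [5]. Di Gesù and Mariani [11], for generic potentials, and Landim, Lee and Mariani [16], without genericity of the depths, proved the $\Gamma$-expansion
$$\mathcal I_\epsilon=\frac1\epsilon\,\mathcal J^{(-1)}+\mathcal J^{(0)}+\sum_{p=1}^{\mathfrak q}\frac1{\theta^{(p)}_\epsilon}\,\mathcal J^{(p)}. \tag{1.2}$$
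Here $\mathcal J^{(p)}$, $p\ge1$, is the rate functional of a finite Markov chain. Analogous results hold for finite-state chains [4] and for non-reversible diffusions on the circle [17]. Kim and Seo [15] derive (1.2) for non-reversible and degenerate diffusions from a given finite metastable hierarchy.

In all these works the number of wells is fixed. Suppose instead that the system has $N$ sites, each facing a barrier $h$, and that $N\to\infty$ before $\epsilon\to0$. At every instant a positive fraction of the sites is crossing a saddle, so the process is almost never close to a local minimum of $U$. Moreover, a macroscopic fluctuation costs about $Ne^{-h/\epsilon}$, which is far more than the cost of holding one site at a saddle. The separation on which the trace, resolvent and spectral methods rest is lost.

Our main result, Theorem 2.3, shows that the reduction to a jump process survives. We allow any Morse potential on each site, subject to the hypothesis on heteroclinic orbits made in [16], and any weak local interaction on any graph of bounded degree. We compare $\mathcal I_\epsilon$ with the rate functional $\mathfrak J_\epsilon$ of a jump process on the wells, with a *relative* error which depends neither on the system nor on the measure. Theorem 2.5 is the resulting form of (1.2) in the thermodynamic limit.

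The critical points of weakly coupled bistable units are described in [18]. Berglund, Fernandez and Gentz [3] observed that the dynamics resembles a Glauber dynamics, and studied transition times for a fixed number of sites. Estimates uniform in $N$ were obtained in [2, 10] for strongly coupled chains with two wells, and in [7] for the harmonic rate of a single crystalline defect. We know of no earlier sharp reduction when an extensive number of transitions occur simultaneously.

The main difficulty is the $\Gamma$-limsup. The recovery measures of [16] are built from approximate equilibrium potentials. In a large system this construction loses a factor exponential in $N$ in the normalization. We replace it by an exact isometry. We first embed functions of the wells into vector-valued functions of the diffusion, by a dilation in the manner of Naimark. We then correct the profile at the saddles by a bounded number of layers of local rotations. This second step adapts the local Schrieffer–Wolff transformation of quantum spin systems [6]. The $\Gamma$-liminf combines the one-dimensional capacity bound of [5] with Dobrushin's contraction method [13]. We also need Laplace asymptotics uniform in the dimension, in the spirit of [14], and we prove them directly.

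The method requires reversibility and weak coupling, and we work with a compact single-site space.

## 2. Model and result

### 2.1. Model

Let $\mathbb T=(\mathbb R/\mathbb Z)^n$, and let $V\in C^\infty(\mathbb T)$ be a Morse function with $\min V=0$. Write $\mathcal C$ for its critical points and $\mathcal M$ for its local minima, and assume $|\mathcal M|\ge2$. For a finite set $\Lambda$ and $x\in\mathbb T^\Lambda$, let
$$U(x)=\sum_{j\in\Lambda}V(x_j)+W(x),\qquad W=\sum_{A\in\mathscr A}W_A .$$
Here $\mathscr A$ is a family of subsets of $\Lambda$, and $W_A$ is a smooth function of $(x_j)_{j\in A}$. Two sites are neighbours if they lie in a common $A$. We denote by $d(\cdot,\cdot)$ the graph distance and by $\Lambda_m(i)$ the ball of radius $m$ around $i$. We write $\nabla_j$ for the gradient in $x_j$, and $x_{-j}$ for the other coordinates.

**Large deviations.** The process (1.1) is reversible with respect to $\pi=Z^{-1}e^{-U/\epsilon}dx$. By [12, Theorem 5], its level two rate functional is the convex functional
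$$\mathcal I_\epsilon(\mu)=\epsilon\int|\nabla F|^2\,d\pi\quad\text{if }\mu=F^2\pi,\ 0\le F\in H^1,$$
and $\mathcal I_\epsilon(\mu)=\infty$ otherwise.

**$\Gamma$-convergence.** The lower and upper $\Gamma$-limits of a family $(G_\epsilon)$ at $\mu$ are the infima, over all $\mu_\epsilon\to\mu$, of $\liminf G_\epsilon(\mu_\epsilon)$ and of $\limsup G_\epsilon(\mu_\epsilon)$. The family $\Gamma$-converges if they coincide.

### 2.2. Assumption

**Assumption 2.1.** The two orbits of $-\nabla V$ issued from a critical point $s$ of index one converge to local minima, denoted by $s^-$ and $s^+$.

Let $\mathcal S$ be the set of such $s$ with $s^-\ne s^+$. Let $-\lambda_s$ be the negative eigenvalue of $\nabla^2V(s)$, and $\mathbf e_s$ its unit eigenvector pointing along the orbit which leads to $s^+$.

**Assumption 2.2.** Each $A\in\mathscr A$ has at most $K$ sites, each site lies in at most $K$ sets of $\mathscr A$, and $\|W_A\|_{C^5}\le\kappa$.

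The integer $K$ is arbitrary. The constant $\kappa>0$ is small in terms of $V$ and $K$, and is independent of $\epsilon$ and $\Lambda$. The interaction may depend on $\epsilon$.

### 2.3. Metastability

**Wells and saddles.** Each $\zeta\in\mathcal C^\Lambda$ is close to exactly one critical point $z(\zeta)$ of $U$, and there are no others (Lemma A.3). The local minima are the points $z(\sigma)$, $\sigma\in\mathcal M^\Lambda$.

An *edge* is a triple $\mathfrak e=(i,s,\eta)$ with $i\in\Lambda$, $s\in\mathcal S$ and $\eta\in\mathcal M^{\Lambda\setminus\{i\}}$. We identify it with $(\eta,s)\in\mathcal C^\Lambda$. Its endpoints are $\sigma^\pm=(\eta,s^\pm)$. The Hessian of $U$ at $z(\mathfrak e)$ has one negative eigenvalue, $-\lambda(\mathfrak e)$. For $\sigma=\sigma^\pm$, the Eyring–Kramers rate is
$$r^{\rm EK}(\sigma,\mathfrak e)=\frac{\lambda(\mathfrak e)}{2\pi}\sqrt{\frac{\det\nabla^2U(z(\sigma))}{|\det\nabla^2U(z(\mathfrak e))|}}\;e^{-[U(z(\mathfrak e))-U(z(\sigma))]/\epsilon}.$$

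**Labels.** Let $D_a$ be the basin of attraction of $a\in\mathcal M$ for $-\nabla V$, and $D_a^\kappa$ its closed $\kappa$-neighbourhood. Fix smooth functions $\chi_a\ge0$, supported in $D_a^\kappa$, with $\sum_a\chi_a^2=1$. For a configuration $\sigma$ on any subset of $\Lambda$, put $\chi_\sigma(x)=\prod_j\chi_{\sigma_j}(x_j)$. Define
$$(\Pi\mu)(\sigma)=\int\chi_\sigma^2\,d\mu,\qquad \nu=\Pi\pi,\qquad \pi_\sigma=\frac{\chi_\sigma^2\,\pi}{\nu(\sigma)} .$$
Thus $\Pi$ records the basin occupied by each site, with a random choice in a thin layer along the separatrices.

**The jump process.** Set
$$\mathfrak c(\mathfrak e)=\Big[\prod_{\pm}\nu(\sigma^\pm)\,r^{\rm EK}(\sigma^\pm,\mathfrak e)\Big]^{1/2},\qquad r(\sigma^\pm,\mathfrak e)=\frac{\mathfrak c(\mathfrak e)}{\nu(\sigma^\pm)} .$$
The chain on $\mathcal M^\Lambda$ which crosses $\mathfrak e$ from $\sigma$ at rate $r(\sigma,\mathfrak e)$ is reversible with respect to $\nu$. Its level two rate functional is
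$$\mathfrak J_\epsilon(\omega)=\sum_{\mathfrak e}\mathfrak c(\mathfrak e)\,[f(\sigma^+)-f(\sigma^-)]^2,\qquad f=\sqrt{\omega/\nu}.$$

### 2.4. Main result

**Theorem 2.3.** *Given $V$ and $K$, there are $\kappa,C>0$ with the following property. For every $\delta>0$ there is $\epsilon_0>0$ such that, for all $\epsilon<\epsilon_0$ and all $(\Lambda,W)$ satisfying Assumption 2.2:*

1. *All rates satisfy $|r/r^{\rm EK}-1|\le C\sqrt\epsilon$.*
2. *For every probability measure $\mu$ on $\mathbb T^\Lambda$,*
$$\mathfrak J_\epsilon(\Pi\mu)\le(1+\delta)\,\mathcal I_\epsilon(\mu).$$
3. *For every probability measure $\omega$ on $\mathcal M^\Lambda$, there is a random pair $(\sigma,x)$, with marginals $\omega$ and $\mu$, such that*
$$\mathcal I_\epsilon(\mu)\le(1+\delta)\,\mathfrak J_\epsilon(\omega),\qquad \max_{j\in\Lambda}\mathbb E\,|x_j-z_j(\sigma)|^2\le C\epsilon .$$

**Remark 2.4.** No additive error appears. The comparison is therefore sharp both for costs proportional to $|\Lambda|$ and for costs exponentially small in $|\Lambda|$. The correction in (1) cannot be omitted, because (2) with $\mu=\pi$ forces $\nu$ to be exactly stationary.

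We turn to the thermodynamic limit. Let $w$ be a smooth function on $\mathbb T^{\mathbb Z^d}$ depending on finitely many coordinates, and let $\overline W$ be the sum of its translates. Take $\Lambda=(\mathbb Z/L\mathbb Z)^d$, where $L=L_\epsilon\to\infty$ *at any speed*. Take $W=\alpha_\epsilon\overline W$, where $\alpha_\epsilon\to\alpha$ and $|\alpha_\epsilon|\,\|w\|_{C^5}\le\kappa$.

Let $U_*$ be the formal Hamiltonian on $\mathbb Z^d$ with coupling $\alpha$. Its gradient is well defined, and its Hessian is a bounded operator on $\ell^2$. Let $z_*(\zeta)$, $\zeta\in\mathcal C^{\mathbb Z^d}$, be its critical points. We write $z_*\omega$ for the image of a measure $\omega$ under $z_*$.

Let $\mathcal P$ be the compact space of translation invariant probability measures on $\mathbb T^{\mathbb Z^d}$. Identify configurations on $\Lambda$ with $L$-periodic ones. On $\mathcal P$, define
$$I_\epsilon(\mu)=L^{-d}\,\mathcal I_\epsilon(\mu),\qquad J_\epsilon(z_*\omega)=L^{-d}\,\mathfrak J_\epsilon(\omega)$$
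when $\mu$ and $\omega$ are carried by $L$-periodic configurations. Both functionals are infinite elsewhere. With $t_-=\max\{-t,0\}$, set
$$J^{(-1)}(\mu)=\frac14\int|\nabla_0U_*|^2\,d\mu,\qquad J^{(0)}(\mu)=\begin{cases}\displaystyle\int\operatorname{tr}\big[(\nabla^2U_*)_-\big]_{00}\,d\mu& \text{if }J^{(-1)}(\mu)=0,\\ \infty&\text{otherwise.}\end{cases}$$

For $s\in\mathcal S$ and $\eta\in\mathcal M^{\mathbb Z^d\setminus\{0\}}$, let
$$\gamma_s^\pm(\eta)=\frac{\lambda_s}{2\pi}\sqrt{\frac{\det\nabla^2V(s^\pm)}{|\det\nabla^2V(s)|}}\;e^{-[\overline W(\eta,s)-\overline W(\eta,s^\pm)]}.$$
For a translation invariant $\omega$ on $\mathcal M^{\mathbb Z^d}$, define the Hellinger integral
$$J^{(1)}(\omega)=\sum_{s\in\mathcal S}\int\Big(\sqrt{\gamma_s^+(\eta)\,\omega(d\eta,s^+)}-\sqrt{\gamma_s^-(\eta)\,\omega(d\eta,s^-)}\Big)^2 ,$$
and put $J^{(1)}=\infty$ on the rest of $\mathcal P$. This is the rate functional per unit volume of the spin system with rates $\gamma_s^\pm$. For the large deviations of such systems, see [8].

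**Theorem 2.5.**

1. *$\epsilon I_\epsilon$ $\Gamma$-converges to $J^{(-1)}$, and $I_\epsilon$ $\Gamma$-converges to $J^{(0)}$. The zeros of $J^{(0)}$ are the measures $z_*\omega$ with $\omega$ carried by $\mathcal M^{\mathbb Z^d}$.*
2. *For every $\theta_\epsilon\to\infty$, the families $\theta_\epsilon I_\epsilon$ and $\theta_\epsilon J_\epsilon$ have the same lower $\Gamma$-limit and the same upper $\Gamma$-limit.*
3. *Suppose that $\alpha_\epsilon=\epsilon$, that $V=0$ on $\mathcal M$, and that $V=h$ on $\mathcal S$. Then $e^{h/\epsilon}I_\epsilon$ $\Gamma$-converges to $J^{(1)}$, so that*
$$I_\epsilon=\frac1\epsilon\,J^{(-1)}+J^{(0)}+e^{-h/\epsilon}J^{(1)} .$$
*The zeros of $J^{(1)}$ are the translation invariant Gibbs measures on $\mathcal M^{\mathbb Z^d}$ for the Hamiltonian $\overline W(\sigma)+\frac12\sum_j\log\det\nabla^2V(\sigma_j)$.*

When $\alpha\ne0$, a barrier may depend on the whole configuration, and there is no reason to expect finitely many time-scales. Assertion (2) reduces all of them to the spin system. We do not evaluate the $\Gamma$-limits of the spin system in that case.

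### 2.5. Example

Let $n=1$, $V(u)=\frac h2(1-\cos4\pi u)$, and
$$W(x)=-\epsilon\beta\sum_{\{j,k\}\text{ neighbours}}\cos(2\pi x_j)\cos(2\pi x_k).$$
The minima $0$ and $1/2$ correspond to the spins $\varsigma_j=\cos2\pi\sigma_j=\pm1$, and two saddles join them. In the time-scale $e^{h/\epsilon}$, the spin at $j$ flips at total rate
$$8\pi h\,\exp\Big\{-\beta\,\varsigma_j\sum_{k:\,|k-j|=1}\varsigma_k\Big\}.$$
So $J^{(1)}$ is the rate functional of a Glauber dynamics for the Ising model at inverse temperature $\beta$. For $d\ge2$ and large $\beta$, its zero set is not a singleton. The $\Gamma$-expansion of the diffusion thus detects the phase transition.

### 2.6. Outline of the article

Section 3 deduces Theorem 2.5-(2, 3) from Theorems 2.3 and 2.5-(1). Section 4 treats the pre-metastable scales. Section 5 proves Theorem 2.3, using two propositions whose proofs are given in Section 6. Appendix A contains the facts about the landscape.

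## 3. Proof of Theorem 2.5

We assume Theorems 2.3 and 2.5-(1). By Lemma A.3, $z_*$ is continuous, and $z(\zeta)-z_*(\zeta)\to0$ uniformly in the site and in the periodic configuration $\zeta$.

*Proof of Theorem 2.5-(2).* Let $\mu_\epsilon\to\mu$ with $\liminf\theta_\epsilon I_\epsilon(\mu_\epsilon)<\infty$. By assertion (1), $\mu=z_*\omega$ with $\omega$ carried by $\mathcal M^{\mathbb Z^d}$. Whenever $\mu_\epsilon$ is periodic, replace it by $z_*\Pi\mu_\epsilon$. Since the $\chi_a$ are continuous and equal to one near $a$, the new sequence still converges to $\mu$. By Theorem 2.3-(2),
$$J_\epsilon(z_*\Pi\mu_\epsilon)\le[1+o(1)]\,I_\epsilon(\mu_\epsilon).$$

Conversely, let $z_*\omega_\epsilon\to\mu$ with $\omega_\epsilon$ periodic. Take the measure given by Theorem 2.3-(3), and average it over translations. The result $\mu_\epsilon$ converges to $\mu$, and by convexity $I_\epsilon(\mu_\epsilon)\le[1+o(1)]J_\epsilon(z_*\omega_\epsilon)$. ∎

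*Proof of Theorem 2.5-(3).* We first show that, uniformly over the edges $\mathfrak e=(0,s,\eta)$,
$$e^{h/\epsilon}\,r(\sigma^\pm,\mathfrak e)=[1+o(1)]\,\gamma_s^\pm(\eta). \tag{3.1}$$
Let $\sigma=\sigma^\pm$, and let $t\in[0,\epsilon]$ be the coupling. By Lemma A.3, $|z_k(\zeta)-\zeta_k|\le C\epsilon$ and $\sum_{k\ne0}|z_k(\mathfrak e)-z_k(\sigma)|\le C\epsilon$. The $t$-derivative of the barrier is
$$\overline W(z(\mathfrak e))-\overline W(z(\sigma))=\overline W(\mathfrak e)-\overline W(\sigma)+O(\epsilon).$$
This gives the exponential factor. Apart from their blocks at the origin, the two Hessians differ by a matrix whose entries have absolute sum $O(\epsilon)$. Removing this difference changes a determinant by a factor $1+O(\epsilon)$. The Schur complement formula then gives the ratio of the single-site determinants, up to $O(\epsilon)$. Also $\lambda(\mathfrak e)=\lambda_s+O(\epsilon)$. So (3.1) follows from Theorem 2.3-(1).

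By (3.1) and translation invariance, $e^{h/\epsilon}J_\epsilon(\omega)$ differs by $o(1)$, uniformly in the periodic measure $\omega$, from the integral defining $J^{(1)}$ computed on the torus. Hellinger integrals are convex, decrease when one takes marginals, and are the increasing limits of their finite-volume versions.

If $\omega_\epsilon\to\omega$, take marginals on a fixed box, let $\epsilon\to0$, and enlarge the box. This gives the $\Gamma$-liminf.

For the $\Gamma$-limsup, place on $\Lambda$ the marginal of $\omega$ on $[0,L)^d$. Each interior site contributes at most $J^{(1)}(\omega)$, and each of the $O(L^{d-1})$ other sites contributes a bounded amount. Averaging over translations gives a recovery sequence. Assertion (2) transfers the limit to $I_\epsilon$.

Finally, $J^{(1)}(\omega)=0$ means that $\gamma_s^+\omega(d\eta,s^+)=\gamma_s^-\omega(d\eta,s^-)$ for every $s$. Since the saddles connect $\mathcal M$, these are the single-site DLR equations. ∎

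## 4. Pre-metastable scale

We prove Theorem 2.5-(1) from two inequalities.

Let $X$ be a smooth vector field. Expanding $\int|\nabla F-\epsilon^{-1}XF|^2d\pi\ge0$ and integrating by parts gives
$$\mathcal I_\epsilon(\mu)\ge\int\Big\{\frac1\epsilon\big(X\cdot\nabla U-|X|^2\big)-\operatorname{div}X\Big\}\,d\mu . \tag{4.1}$$

Next, let $z$ be random. Given $z$, let $y$ be a centred Gaussian vector of covariance $\epsilon M^{-1}$, where $M$ may depend on $z$. Let $\mu$ be the law of $z+y$ on $\mathbb T^\Lambda$, and $\varrho$ its density. Then $\mathcal I_\epsilon(\mu)=\frac1{4\epsilon}\int|\nabla U+\epsilon\nabla\log\varrho|^2d\mu$, and $\epsilon\nabla\log\varrho$ is the conditional expectation of $-My$ given the point $z+y$ of $\mathbb T^\Lambda$. By Jensen's inequality,
$$\mathcal I_\epsilon(\mu)\le\frac1{4\epsilon}\,\mathbb E\,|\nabla U(z+y)-My|^2 . \tag{4.2}$$

To *periodize* a translation invariant random field, restrict it to $[0,L)^d$, extend it periodically, and apply a uniform random translation. The periodized field converges in law to the original one.

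### 4.1. First pre-metastable scale

For the $\Gamma$-liminf, take $X=\nabla U/2$ in (4.1). For the $\Gamma$-limsup, apply (4.2) with $z$ a periodized sample of $\mu$ and $M=\sqrt\epsilon\,\mathrm{Id}$.

### 4.2. Second pre-metastable scale

**$\Gamma$-liminf.** Let $\mu_\epsilon\to\mu$. By Section 4.1 we may assume that $\mu$ is carried by critical points. All Hessians have their spectrum in a fixed interval. Let $q$ be a polynomial with $0\le q\le1$ on this interval, and take $X=q(\nabla^2U)\nabla U$.

Then $X\cdot\nabla U-|X|^2\ge0$. The contribution of the origin to $-\operatorname{div}X$ is a local function. It converges uniformly to a continuous function which equals $-\operatorname{tr}[Hq(H)]_{00}$, $H=\nabla^2U_*$, wherever $\nabla U_*=0$. Hence
$$\liminf_{\epsilon\to0} I_\epsilon(\mu_\epsilon)\ge-\int\operatorname{tr}[Hq(H)]_{00}\,d\mu .$$
Now let $-t\,q(t)$ converge uniformly to $t_-$.

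**$\Gamma$-limsup.** Let $\mu$ be the law of $z_*(\zeta)$. Periodize $\zeta$, and apply (4.2) with $z=z(\zeta)$ and $M=|H|$, where $H=\nabla^2U(z)$. By Lemma A.3, $\|H^{-1}\|\le C$, so each $y_j$ has variance $O(\epsilon)$. Also
$$\nabla_jU(z+y)=(Hy)_j+O\Big(\sum_{k\in\Lambda_1(j)}|y_k|^2\Big),\qquad \mathbb E\big[\,|(H-|H|)y|^2\,\big|\,z\big]=4\epsilon\operatorname{Tr}H_- .$$
Therefore $I_\epsilon(\mu_\epsilon)\le\mathbb E\operatorname{tr}[H_-]_{00}+O(\sqrt\epsilon)$. Approximating $t_-$ by polynomials shows that the right-hand side converges to $J^{(0)}(\mu)$.

By translation invariance, $J^{(0)}(\mu)=0$ if and only if $\mu$ is carried by critical points with $\nabla^2U_*\ge0$. By Lemma A.3, these are the $z_*(\sigma)$ with $\sigma\in\mathcal M^{\mathbb Z^d}$. ∎

## 5. Metastable scale

This section proves Theorem 2.3.

### 5.1. Conventions and basic estimates

The constants $c,C>0$ depend only on $V$ and $K$. A small radius $\rho$, depending only on $V$, is fixed in Appendix A, and $\kappa$ is much smaller than $\rho$. Let $R$ be a large integer, to be chosen in terms of $\delta$, and let $\Delta_i=\Lambda_{2R}(i)\setminus\{i\}$. For small $\epsilon$, we write
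$$X\lesssim Y\ \text{ if }X\le C_Re^{C\kappa/\epsilon}Y,\qquad X\ll Y\ \text{ if }X\le C_Re^{-c/\epsilon}Y,$$
$$X\sim Y\ \text{ if }|X/Y-1|\le C2^{-R}+o(1).$$
We write $X\asymp Y$ if $X\lesssim Y\lesssim X$. The constant $C_R$ and the term $o(1)$ may depend on $R$, $\kappa$ and $\chi$. They never depend on $\Lambda$, $W$, the sites, the configurations or the functions considered.

Powers of $1/\epsilon$ are absorbed by $\lesssim$. If $\kappa$ is small, then $X\lesssim Y\ll Z$ implies $X\ll Z$. We use this rule a number of times independent of $R$, so one value of $\kappa$ serves for all $R$.

Fix $i$ and $\eta\in\mathcal M^{\Lambda\setminus\{i\}}$. Let $\nu(\eta)=\int\chi_\eta^2d\pi$, and let $\bar\pi_\eta$ be the law of $x_{-i}$ under $\chi_\eta^2\pi/\nu(\eta)$. The oscillation of $W$ in $x_i$ is at most $C\kappa$, so
$$\pi(dx_i\,|\,x_{-i})\asymp e^{-V(x_i)/\epsilon}dx_i,\qquad \chi_\eta^2\,\pi(dx)\asymp\nu(\eta)\,e^{-V(x_i)/\epsilon}dx_i\,\bar\pi_\eta(dx_{-i}). \tag{5.1}$$
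Conditioning on $x_{-k}$ and using (A.1), we also obtain
$$\bar\pi_\eta\big(x_k\notin B(\eta_k,\rho)\big)\ll1,\qquad k\ne i. \tag{5.2}$$

**Lemma 5.1.** *Let $\mathfrak e=(i,s,\eta)$ and $H=\nabla^2U(z(\mathfrak e))$. There are a unit vector $v$ supported in $\Lambda_R(i)$ and a number $\bar\lambda$, both depending on $\eta$ only through $\tau=\eta|_{\Delta_i}$, such that*
$$|v_i-\mathbf e_s|+\sum_{k\ne i}|v_k|+|\bar\lambda-\lambda_s|\le C\kappa,\qquad |Hv+\bar\lambda v|+|\bar\lambda-\lambda(\mathfrak e)|\le C2^{-R}.$$

The proof is in Appendix A. Define the reaction coordinates
$$\xi=\xi_{i,s,\tau}=-\bar\lambda^{-1/2}\,v\cdot\nabla U,\qquad \xi_s=-\lambda_s^{-1/2}\,\mathbf e_s\cdot\nabla V .$$
The function $\xi$ depends only on the sites of $\Lambda_{R+1}(i)$. By Lemma 5.1,
$$\text{the sup norms of all partial derivatives of $\xi-\xi_s(x_i)$ of order $0$ to $4$ sum to at most }C\kappa. \tag{5.3}$$

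Let $0\le\vartheta_s\le1$ be a smooth function, equal to one on $B(s,\rho)$ and supported in $B(s,2\rho)$. Put
$$\mathfrak m(\mathfrak e)=\frac{\lambda(\mathfrak e)}{2\pi}\int\vartheta_s(x_i)\,\chi_\eta^2\,e^{-\xi^2/\epsilon}\,d\pi ,$$
and let $\hat\pi_{\mathfrak e}$ be the probability measure proportional to $\vartheta_s(x_i)\chi_\eta^2e^{-\xi^2/\epsilon}\pi$.

**Proposition 5.2.** *Theorem 2.3-(1) holds, and $\mathfrak m(\mathfrak e)\sim\mathfrak c(\mathfrak e)$. Moreover, for every $k$,*
$$\int|x_k-z_k(\sigma)|^2d\pi_\sigma\le C\epsilon,\qquad \int|x_k-z_k(\mathfrak e)|^2d\hat\pi_{\mathfrak e}\le C\epsilon .$$

Together with (5.1), (5.3) and (A.2), this gives
$$\mathfrak c(\mathfrak e)\asymp\nu(\eta)\,e^{-V(s)/\epsilon}\ll\nu(\sigma^\pm). \tag{5.4}$$

Given $\sigma$, let $E_j$ be the conditional expectation under $\pi_\sigma$ given $x_{-j}$.

**Proposition 5.3.** *There is a nonnegative matrix $(b_{ij})$, with $b_{ii}\ge1$ and with row and column sums at most $C_R$, which has the following property. Let $\mathsf h$ be a probability density with respect to $\pi_\sigma$ depending only on the sites of $\Lambda_{2R}(i)$. Then, for bounded $F$,*
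$$\Big|\,\|F\|_{L^2(\mathsf h\pi_\sigma)}-\|F\|_{L^2(\pi_\sigma)}\Big|\le\frac{C_R}\epsilon\,\|\mathsf h\|_\infty\sum_jb_{ij}\,\|F-E_jF\|_{L^2(\pi_\sigma)} .$$

Both propositions are proved in Section 6.

### 5.2. $\Gamma$-liminf

For $F\in H^1$, set $f(\sigma)=\|F\|_{L^2(\pi_\sigma)}$. If $\mu=F^2\pi$, then $f^2=\Pi\mu/\nu$. Theorem 2.3-(2) therefore follows from
$$\sum_{\mathfrak e}\mathfrak c(\mathfrak e)\,[f(\sigma^+)-f(\sigma^-)]^2\le\big[1+C2^{-R}+o(1)\big]\;\epsilon\int|\nabla F|^2d\pi . \tag{5.5}$$
By density, we may assume that $F$ is smooth.

**Step 1. Paths through a saddle.** Fix $\mathfrak e=(i,s,\eta)$, and write $\lambda=\lambda(\mathfrak e)$. Regard $\mathbf e=\mathbf e_s$ as a vector supported at $i$. Put $\ell=1/(v\cdot\mathbf e)$ and $\mathbf w=\ell v-\mathbf e$. Then $\mathbf w\perp\mathbf e$ and $\sum_k|\mathbf w_k|\le C\kappa$. With $\rho'$ as in (A.3), let
$$Y=\big\{y:\ (y_i-s)\perp\mathbf e_s,\ |y_i-s|\le\rho',\ y_k\in B(\eta_k,\rho/2)\text{ for }k\in\Delta_i\big\}.$$
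Let $\beta$ be the odd function equal to $t$ on $[0,\rho/2]$, to $\rho-t$ on $[\rho/2,\rho]$, and to $0$ beyond $\rho$. For $y\in Y$ and $|t|\le2\rho$, define
$$\gamma_y(t)=y+t\,\mathbf e+\beta(t)\,\mathbf w .$$

The map $(y,t)\mapsto\gamma_y(t)$ is injective and preserves volume. We have $|\dot\gamma_y|\le\ell$, and $\chi_\eta$ is constant along each path. The image lies in
$$\mathcal B_{\mathfrak e}=\{x_i\in B(s,3\rho),\ x_k\in B(\eta_k,\rho)\text{ for }k\in\Delta_i\}.$$

Let $F_\pm(y)$ be the average of $F(y\pm t\mathbf e)$ over $t\in[\rho,2\rho]$. Define
$$\mathsf k(y)=\frac{\epsilon}{\ell^2}\Big(\int_{-2\rho}^{2\rho}e^{U(\gamma_y(t))/\epsilon}dt\Big)^{-1},\qquad Z^{-1}\mathsf k(y)\,\chi_\eta^2(y)\,dy=\bar{\mathfrak c}\;\varpi(dy),$$
where $\varpi$ is a probability measure on $Y$. The Cauchy–Schwarz inequality along each path gives
$$\bar{\mathfrak c}\,\|F_+-F_-\|^2_{L^2(\varpi)}\le\epsilon\int_{\mathcal B_{\mathfrak e}}\sum_{k\in\Lambda_R(i)}|\nabla_kF|^2\,\chi_\eta^2\,d\pi .$$

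If $0<d(i,i')\le2R$, the boxes of edges at $i$ and at $i'$ are disjoint. If $d(i,i')>2R$, the balls $\Lambda_R(i)$ and $\Lambda_R(i')$ are disjoint. For a fixed $i$, the point $x$ determines $s$, and $\sum_\eta\chi_\eta^2=1$. Hence
$$\sum_{\mathfrak e}\bar{\mathfrak c}\,\|F_+-F_-\|^2_{L^2(\varpi)}\le\epsilon\int|\nabla F|^2d\pi . \tag{5.6}$$

**Step 2. The conductance of the paths.** We claim that
$$\bar{\mathfrak c}\ge\big[1-C2^{-R}-o(1)\big]\,\mathfrak c(\mathfrak e). \tag{5.7}$$
Let $\mathcal O$ be the set where $|x_k-z_k(\mathfrak e)|\le\epsilon^{1/3}$ for all $k\in\Lambda_{2R}(i)$. By Proposition 5.2, $\hat\pi_{\mathfrak e}(\mathcal O)\to1$. Every point of $\mathcal O$ lies on a path, at a time $t=O(\kappa)$.

Consider a path which meets $\mathcal O$, and let $\varphi(t)=U(\gamma_y(t))$. By (A.2) and (A.3), $\varphi''\le-c$ for $|t|<\rho/2$, and $\varphi(t)\le\varphi(0)-c$ for $|t|\ge\rho/2$. At the points of $\mathcal O$ we have $|\varphi'|\le C\epsilon^{1/3}$. So these points are within $C\epsilon^{1/3}$ of the maximizer $t_*$.

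Near $t_*$, Lemma 5.1 gives $-\varphi''\sim\ell^2\lambda$, and $\xi=-\varphi'/(\ell\bar\lambda^{1/2})$. Thus $\varphi+\xi^2-\varphi(t_*)\sim\frac12\ell^2\lambda(t-t_*)^2$ on $\mathcal O$. By the one-dimensional Laplace method,
$$\mathsf k(y)\sim\frac1\ell\sqrt{\frac{\epsilon\lambda}{2\pi}}\;e^{-\varphi(t_*)/\epsilon}\ge\big[1-C2^{-R}-o(1)\big]\,\frac\lambda{2\pi}\int_{\gamma_y(t)\in\mathcal O}e^{-(\varphi+\xi^2)/\epsilon}dt .$$
Integrating in $y$ and using $\mathfrak m\sim\mathfrak c$ proves (5.7).

Since $|\varphi'|\le C$ on every path, $\mathsf k(y)\lesssim e^{-U(y)/\epsilon}$. Moreover, $V(y_i)\ge V(s)$ on $Y$. By (5.1), (5.4) and (5.7),
$$\varpi(dy)\lesssim dy_i\,\bar\pi_\eta(dy_{-i}). \tag{5.8}$$

**Step 3. From the ends of the paths to the wells.** Let $F_j^a(x_{-j})$ be the Lebesgue average of $F$ over $x_j\in B(a,\kappa)$. Fix a sign, and write $a=s^\pm$ and $\sigma=\sigma^\pm$.

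The points $y_i\pm t\mathbf e_s$, $t\in[\rho,2\rho]$, belong to $D_a\cap\{V\le V(s)-c\}$. By (5.8) and Lemma A.2,
$$\|F_\pm-F_i^a\|^2_{L^2(\varpi)}\lesssim\int\bar\pi_\eta(dx_{-i})\int_{\{V\le V(s)-c+C\kappa\}}|\nabla_iF|^2\,dx_i .$$
By (5.1) and (5.4), it follows that
$$\mathfrak c(\mathfrak e)\,\|F_\pm-F_i^a\|^2_{L^2(\varpi)}\ll\int|\nabla_iF|^2\chi_\eta^2\,d\pi . \tag{5.9}$$

Let $\mathsf h$ be the density of the law of $y_{-i}$ under $\varpi$ with respect to the law of $x_{-i}$ under $\pi_\sigma$. It depends only on the sites of $\Delta_i$, because $\mathsf k\,e^{U/\epsilon}$ is a function of the sites of $\Lambda_{R+1}(i)$. By (5.8), $\mathsf h\lesssim1$.

Put $\Xi_j(\sigma)=\|F-F_j^{\sigma_j}\|^2_{L^2(\pi_\sigma)}$, which bounds $\|F-E_jF\|^2_{L^2(\pi_\sigma)}$. The number $\|F_i^a\|_{L^2(\varpi)}=\|F_i^a\|_{L^2(\mathsf h\pi_\sigma)}$ differs from $\|F\|_{L^2(\mathsf h\pi_\sigma)}$ by at most $(\|\mathsf h\|_\infty\Xi_i(\sigma))^{1/2}$. Proposition 5.3 therefore yields
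$$\big|\,\|F_i^a\|_{L^2(\varpi)}-f(\sigma)\big|^2\lesssim\sum_jb_{ij}\,\Xi_j(\sigma). \tag{5.10}$$
By (5.1) and Lemma A.2,
$$\sum_\sigma\nu(\sigma)\,\Xi_j(\sigma)=\sum_a\int\chi_a^2(x_j)\,|F-F_j^a|^2d\pi\lesssim\int|\nabla_jF|^2d\pi. \tag{5.11}$$

**Step 4. Conclusion.** By the triangle inequality,
$$|f(\sigma^+)-f(\sigma^-)|\le\|F_+-F_-\|_{L^2(\varpi)}+\sum_\pm\Big\{\|F_\pm-F_i^{s^\pm}\|_{L^2(\varpi)}+\big|\,\|F_i^{s^\pm}\|_{L^2(\varpi)}-f(\sigma^\pm)\big|\Big\}.$$
Take the $\ell^2$ norm over the edges, with weights $\mathfrak c$. The first term is controlled by (5.6) and (5.7). For the others, use (5.9)–(5.11), the bound $\mathfrak c(\mathfrak e)\ll\nu(\sigma^\pm)$ and the column sums of $(b_{ij})$. Their squared norms are $\ll\epsilon\int|\nabla F|^2d\pi$. This proves (5.5). ∎

### 5.3. $\Gamma$-limsup

Fix $\omega$, and let $f=\sqrt{\omega/\nu}$. Let $\mathfrak D_j$ be the contribution to $\mathfrak J_\epsilon(\omega)$ of the edges at site $j$. For $g\in\mathbb R^{\mathcal M}$, put
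$$\mathfrak d(g)=\sum_{s\in\mathcal S}e^{-V(s)/\epsilon}\,(g_{s^+}-g_{s^-})^2 .$$
For $\eta\in\mathcal M^{\Lambda\setminus\{j\}}$, let $g^\eta_a=f(\eta,a)$. By (5.4),
$$\mathfrak D_j\asymp\sum_\eta\nu(\eta)\,\mathfrak d(g^\eta). \tag{5.12}$$

#### 5.3.1. An isometric embedding

Let $\mathcal V=\mathbb R\times\mathbb R^{\mathcal M}$, $\Omega=(1,0)$ and $\chi=(\chi_a)_{a\in\mathcal M}$. Let $(\delta_a)$ be the canonical basis of $\mathbb R^{\mathcal M}$, and define $\psi^a:\mathbb T\to\mathcal V$ by
$$\psi^a=\big(\chi_a^2,\ \chi_a\delta_a-\chi_a^2\,\chi\big).$$
Since $|\chi|=1$, we have pointwise
$$\psi^a\cdot\psi^b=\chi_a^2\,\mathbf 1\{a=b\},\qquad \sum_a\psi^a=\Omega .$$
We work in $\mathcal H=L^2(\pi;\mathcal V^{\otimes\Lambda})$, with norm $\|\cdot\|$. Put $\Psi_\sigma(x)=\bigotimes_j\psi^{\sigma_j}(x_j)$ and
$$F_0=\sum_\sigma f(\sigma)\,\Psi_\sigma .$$
The $\Psi_\sigma$ are pointwise orthogonal and $|\Psi_\sigma|=\chi_\sigma$. Hence
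$$|F_0|^2\pi=\sum_\sigma\omega(\sigma)\,\pi_\sigma .$$
This measure has the required marginals, but its cost is too large. We correct it near the saddles.

#### 5.3.2. Test functions

Let $\Phi$ be the standard Gaussian distribution function. Define
$$p_j^a=\chi_a^2(x_j)+\sum_{s\in\mathcal S}\big(\mathbf 1\{a=s^+\}-\mathbf 1\{a=s^-\}\big)\,\vartheta_s(x_j)\sum_{\tau\in\mathcal M^{\Delta_j}}\chi_\tau^2\,\Big[\Phi\Big(\frac{\xi_{j,s,\tau}}{\sqrt\epsilon}\Big)-\chi_{s^+}^2(x_j)\Big],$$
and let $\phi_j^a=p_j^a\,\Omega-\psi^a(x_j)$. These functions depend only on the sites of $\Lambda_{2R}(j)$. For $g\in\mathbb R^{\mathcal M}$, write $p_j^g=\sum_ag_ap_j^a$, and define $\psi^g$ and $\phi_j^g$ likewise.

Let $\mathcal T\subset\mathbb T$ be the union of the balls $B(s,2\rho)$ and of the sets $D_a^\kappa\cap D_b^\kappa$, $a\ne b$. It does not meet any of the balls $B(a,\rho)$.

**Lemma 5.4.** *The functions $\phi_j^g$, $\nabla\phi_j^g$, $\nabla p_j^g$ and $\nabla\psi^g(x_j)$ vanish unless $x_j\in\mathcal T$. Their squared norms are $\lesssim e^{V(x_j)/\epsilon}\mathfrak d(g)$. If $x_j\notin\bigcup_sB(s,\rho)$, then $|\nabla p_j^g|^2\ll e^{V(x_j)/\epsilon}\mathfrak d(g)$.*

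*Proof.* Write $u=x_j$. Outside $\mathcal T$, one $\chi_a$ is locally equal to one and $\psi^a=\Omega$. This gives the first assertion.

The sums $\sum_a\chi_a^2$ and $\sum_a\psi^a$ are constant. So $\Omega\sum_ag_a\chi_a^2-\psi^g$, $\nabla\sum_ag_a\chi_a^2$ and $\nabla\psi^g$ are bounded by $C_R\max|g_a-g_b|$, the maximum being over the labels with $u\in D_a^\kappa\cap D_b^\kappa$. Lemma A.1 gives the required bounds for these terms.

It remains to treat the bracket in the definition of $p_j^a$. For $u\in B(s,2\rho)$, we claim that its squared value and its squared gradient are
$$\lesssim\exp\big\{[V(u)-V(s)-c|u-s|^2]/\epsilon\big\}.$$
Both $|\Phi(\xi/\sqrt\epsilon)-\mathbf 1\{\xi>0\}|^2$ and $|\nabla\Phi(\xi/\sqrt\epsilon)|^2$ are $\lesssim e^{-\xi^2/\epsilon}$. By (A.2) and (5.3),
$$V(u)+\xi^2\ge V(s)+c|u-s|^2-C\kappa .$$
Suppose that $\chi_{s^+}^2(u)\ne\mathbf 1\{\xi>0\}$ or that $\nabla\chi_{s^+}(u)\ne0$. The stable manifold of $s$ is tangent to $\{\xi_s=0\}$, so $|\xi|\le C(|u-s|^2+\kappa)$. Then $V(u)\ge V(s)+c|u-s|^2-C\kappa$, with a smaller $c$. The claim follows, and with it the lemma. ∎

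#### 5.3.3. Local rotations

Fix $j$ and $x_{-j}$. Let $\langle\cdot,\cdot\rangle_j$ and $\|\cdot\|_j$ be the inner product and the norm of $L^2(\pi(dx_j|x_{-j});\mathcal V)$. The $\psi^a$ are orthogonal in this space. Let $P_j$ be the orthogonal projection on their span. Define $T_j$ by $T_j\psi^a=\phi_j^a$ and $T_j(1-P_j)=0$. Set
$$Q_j=(1-P_j)T_j-T_j^*(1-P_j),\qquad S_j=e^{Q_j}.$$

We let these operators act on $\mathcal H$ through the variable $x_j$ and the $j$-th tensor factor. Since $Q_j$ is antisymmetric, $S_j$ is orthogonal, and it preserves $\int|F|^2\pi(dx_j|x_{-j})$. If $d(j,k)>2R$, then $S_j$ commutes with $S_k$ and with $\nabla_k$. Write $\|F\|_{(k)}=\|F\|+\|\nabla_kF\|$.

**Lemma 5.5.** *For all $j$ and $k$, $\|Q_jF\|\ll\|F\|$ and $\|Q_jF\|_{(k)}\ll\|F\|_{(k)}$. Moreover,*
$$Q_j\psi^g=\phi_j^g-P_j\phi_j^g,\qquad \|P_j\phi_j^g\|_j^2+\|\nabla P_j\phi_j^g\|_j^2\ll\mathfrak d(g).$$

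*Proof.* Let $X^a=\psi^a/\|\psi^a\|_j$ and $Y^a=\phi_j^a/\|\psi^a\|_j$. Then
$$P_j=\sum_aX^a\langle X^a,\cdot\,\rangle_j,\qquad T_j=\sum_aY^a\langle X^a,\cdot\,\rangle_j .$$
We have $\|\psi^a\|_j^2\asymp e^{-V(a)/\epsilon}$ and $\mathfrak d(\delta_a)\ll e^{-V(a)/\epsilon}$. The logarithmic derivatives of $\|\psi^a\|_j$ and of the density of $\pi(dx_j|x_{-j})$ are $O(1/\epsilon)$. By Lemma 5.4,
$$\|Y^a\|_j+\|\nabla Y^a\|_j\ll1,\qquad \|\nabla X^a\|_j\lesssim1 .$$

The operator $Q_j$ is a finite sum of rank one operators built from the $X^a$ and $Y^a$, and each term contains a factor $Y^a$. This proves the bound in $\mathcal H$. For $k\ne j$, the derivative $\nabla_k$ falls either on $F$ or on the kernel. For $k=j$, it falls only on the outer factor $X^a$ or $Y^a$. Each resulting term is $\ll\|F\|_{(k)}$.

The formula for $Q_j\psi^g$ holds because $(1-P_j)\psi^g=0$. Finally, $V\ge V(a)+c$ on $\mathcal T\cap D_a^\kappa$, so $\|X^a\mathbf 1_{\mathcal T}\|_j\ll1$. The functions $\phi_j^g$ and $\nabla\phi_j^g$ are supported in $\{x_j\in\mathcal T\}$. By Lemma 5.4, $\langle X^a,\phi_j^g\rangle_j$ and its derivatives in $x_{-j}$ are $\ll\mathfrak d(g)^{1/2}$. ∎

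Colour $\Lambda$ with $m\le C_R$ colours, so that distinct sites of the same colour are at distance greater than $2R$. Let $S$ be the product of all the $S_j$, applied in increasing order of colour. Our recovery measure is
$$F=SF_0,\qquad \mu=|F|^2\pi .$$
It is a probability measure because $S$ is orthogonal.

#### 5.3.4. Proof of Theorem 2.3-(3)

**Step 1. The coupling.** Start from $\sigma$ with law $\omega$ and $x$ with conditional law $\pi_\sigma$, so that $x$ has law $|F_0|^2\pi$. For a unit vector $G\in\mathcal H$, the measures $|G|^2\pi$ and $|S_jG|^2\pi$ have the same $x_{-j}$-marginal. Their total variation distance is at most $\|S_jG-G\|\ll1$. So we can pass from one to the other by changing only $x_j$, and only with probability $\ll1$.

Do this for each factor of $S$. Each coordinate is involved once. By Proposition 5.2, the final configuration has law $\mu$ and satisfies $\mathbb E|x_j-z_j(\sigma)|^2\le C\epsilon$.

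**Step 2. One rotation.** For a given $j$, write $F_0=\sum_\eta\Psi_\eta\otimes\psi^{g^\eta}(x_j)$, the sum being over $\eta\in\mathcal M^{\Lambda\setminus\{j\}}$. Define
$$G_{jk}=\sum_\eta\Psi_\eta\otimes\big(\nabla_kp_j^{g^\eta}\,\Omega\big),$$
which vanishes if $d(j,k)>2R$. The $\Psi_\eta$ are pointwise orthogonal, so (5.1), (5.12) and Lemmas 5.4 and 5.5 give
$$\|\nabla_jF_0\|^2+\|Q_jF_0\|^2+\|G_{jk}\|^2\lesssim\mathfrak D_j . \tag{5.13}$$
Differentiating $Q_jF_0=\sum_\eta\Psi_\eta\otimes(\phi_j^{g^\eta}-P_j\phi_j^{g^\eta})$, we obtain
$$\nabla_kQ_jF_0=G_{jk}-\mathbf 1\{j=k\}\,\nabla_kF_0+\mathcal E_{jk}, \tag{5.14}$$
where
$$\mathcal E_{jk}=\mathbf 1\{j\ne k\}\,Q_j\nabla_kF_0-\sum_\eta\Psi_\eta\otimes\nabla_kP_j\phi_j^{g^\eta}.$$
By Lemma 5.5 and (5.13), $\|\mathcal E_{jk}\|^2\ll\mathfrak D_j+\mathfrak D_k$. In particular,
$$\|Q_jF_0\|_{(k)}^2\lesssim\mathfrak D_j+\mathfrak D_k . \tag{5.15}$$

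**Step 3. All rotations.** Fix $k$. Let $\mathcal K$ be the set of sites $j$ such that $d(j,k)\le2R(m-l+1)$, where $l$ is the colour of $j$. It contains $\Lambda_{2R}(k)$ and has at most $C_R$ elements.

If $j\notin\mathcal K$, then $S_j$ commutes with $\nabla_k$. It also commutes with every $S_{j'}$, $j'\in\mathcal K$, of equal or later colour. We may thus move all these factors to the left and remove them by orthogonality:
$$\|\nabla_kF\|=\|\nabla_kS_{\mathcal K}F_0\|,$$
where $S_{\mathcal K}$ is the ordered product over $\mathcal K$.

Expand the exponentials in $S_{\mathcal K}$. Each term of degree at least two is a nonempty product of $Q$'s applied to some $Q_jF_0$. By Lemma 5.5 and (5.15),
$$\Big\|S_{\mathcal K}F_0-F_0-\sum_{j\in\mathcal K}Q_jF_0\Big\|_{(k)}^2\ll\sum_{j\in\mathcal K}\mathfrak D_j .$$
By (5.14), the term $\nabla_kF_0$ cancels, so
$$\|\nabla_kF\|\le\Big\|\sum_jG_{jk}\Big\|+\mathcal E_k,\qquad \sum_k\mathcal E_k^2\ll\mathfrak J_\epsilon(\omega). \tag{5.16}$$

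**Step 4. The cost.** Let $j\ne j'$. The function $G_{j'k}$ is supported in $\{x_{j'}\in\mathcal T\}$. By Lemma 5.4, (5.1) and (5.2),
$$\|G_{jk}\mathbf 1_{\mathcal T}(x_{j'})\|^2\lesssim\sum_\eta\nu(\eta)\,\bar\pi_\eta(x_{j'}\in\mathcal T)\,\mathfrak d(g^\eta)\ll\mathfrak D_j .$$
Hence the cross terms in $\sum_k\|\sum_jG_{jk}\|^2$ add up to $\ll\mathfrak J_\epsilon(\omega)$.

The diagonal terms at site $j$ are
$$\epsilon\sum_k\|G_{jk}\|^2=\sum_\eta\epsilon\int|\nabla p_j^{g^\eta}|^2\chi_\eta^2\,d\pi .$$
By Lemma 5.4 and (5.2), at a cost $\ll\mathfrak D_j$ we may restrict the integral to the sets where $x_j\in B(s,\rho)$ for some $s$ and $x_k\in B(\eta_k,\rho)$ for all $k\in\Delta_j$. On such a set, with $\mathfrak e=(j,s,\eta)$,
$$p_j^{g^\eta}=f(\sigma^-)+[f(\sigma^+)-f(\sigma^-)]\,\Phi(\xi/\sqrt\epsilon).$$
Its contribution is at most $[f(\sigma^+)-f(\sigma^-)]^2$ times
$$\frac1{2\pi}\int|\nabla\xi|^2e^{-\xi^2/\epsilon}\,\vartheta_s\chi_\eta^2\,d\pi=\frac{\mathfrak m(\mathfrak e)}{\lambda(\mathfrak e)}\int|\nabla\xi|^2d\hat\pi_{\mathfrak e}\sim\mathfrak c(\mathfrak e).$$
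The last step uses $\nabla\xi=-\bar\lambda^{-1/2}\nabla^2U\,v$, Lemma 5.1 and Proposition 5.2.

Since $|\nabla|F||\le|\nabla F|$, we conclude from (5.16) that
$$\mathcal I_\epsilon(\mu)\le\epsilon\sum_k\|\nabla_kF\|^2\le\big[1+C2^{-R}+o(1)\big]\,\mathfrak J_\epsilon(\omega).$$
Choose $R$ large and then $\epsilon_0$ small. This completes the proof of Theorem 2.3. ∎

## 6. Proof of Propositions 5.2 and 5.3

### 6.1. Laplace asymptotics

A *well* is either a pair $(V,\chi_a^2)$, with bottom $a$, or a pair $(V+\xi_s^2,\vartheta_s)$, with bottom $s$. Choose a well $(V_j,w_j)$ at each site. Let $[G]$ denote the sum of the sup norms of all partial derivatives of $G$ of orders one to three. Consider
$$\mathcal U=\sum_jV_j(x_j)+\widetilde W,\qquad \|\nabla_j\widetilde W\|_\infty+[\nabla_j\widetilde W]\le C\kappa\quad\text{for all }j. \tag{6.1}$$

As in Lemma A.3, $\mathcal U$ has a unique critical point $m$ near the bottoms. Its Hessian $H$ is positive definite, and $H^{-1}$ has bounded row sums. Let $\mathbb E$ be the expectation for the probability measure proportional to $\prod_jw_j\,e^{-\mathcal U/\epsilon}dx$. Put
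$$\mathcal R(\mathcal U)=\log\int\prod_jw_j\,e^{-\mathcal U/\epsilon}dx+\frac{\mathcal U(m)}\epsilon+\frac12\log\det\frac{H}{2\pi\epsilon}.$$
Let $y_j\in[-1/2,1/2)^n$ represent $x_j-m_j$.

**Lemma 6.1.** *For every $p\ge1$, $\max_j\|y_j\|_{L^p}\le C_p\sqrt\epsilon$. If $\mathcal U+tG$ satisfies (6.1) for all $t\in[0,1]$, and $[G]\le C$, then*
$$|\mathcal R(\mathcal U+G)-\mathcal R(\mathcal U)|\le C\sqrt\epsilon .$$

*Proof.* Fix $x_{-j}$. By (A.1) and (A.2), $\mathcal U$ has a unique minimizer $u_j(x)$ on the support of $w_j$, and it exceeds its minimum there by at least $c|x_j-u_j(x)|^2$. Hence $\|x_j-u_j(x)\|_{L^p}\le C_p\sqrt\epsilon$. The implicit function theorem gives
$$|u_j(x)-m_j|\le C\sum_{k\ne j}\|\nabla_j\nabla_k\widetilde W\|_\infty\,|y_k| .$$
So $\max_j\|y_j\|_{L^p}\le C_p\sqrt\epsilon+C\kappa\max_j\|y_j\|_{L^p}$, which proves the first assertion.

Integrate by parts in $x_j$, with $x_{-j}$ fixed. The derivative of $w_j$ and the discontinuity of $y_j$ are located where the conditional density is exponentially small. Thus, uniformly in $j$ and $k$,
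$$\mathbb E[\nabla_j\mathcal U]=O(\epsilon^2),\qquad \mathbb E[\nabla_j\mathcal U\otimes y_k]=\epsilon\,\mathbf 1\{j=k\}\,\mathrm{Id}+O(\epsilon^2).$$
Expand $\nabla_j\mathcal U$ around $m$, to first order in the second identity and to second order in the first. The moment bounds and the row sums of $H^{-1}$ give, entrywise,
$$\mathbb E[y\otimes y]=\epsilon H^{-1}+O(\epsilon^{3/2}),\qquad \mathbb E[y]=-\frac\epsilon2H^{-1}\mathbf t+O(\epsilon^{3/2}),$$
where $\mathbf t_j=\operatorname{Tr}\big(H^{-1}\nabla_j\nabla^2\mathcal U(m)\big)$.

Apply this to $\mathcal U_t=\mathcal U+tG$, for which $\dot m=-H^{-1}\nabla G(m)$. Since $[G]\le C$,
$$\mathbb E[G]=G(m)+\frac\epsilon2\big\{\dot m\cdot\mathbf t+\operatorname{Tr}(H^{-1}\nabla^2G(m))\big\}+O(\epsilon^{3/2}).$$
The first two terms on the right form the $t$-derivative of $\mathcal U_t(m)+\frac\epsilon2\log\det H$. The derivative of the logarithm of the integral is $-\mathbb E[G]/\epsilon$. Hence $\frac d{dt}\mathcal R(\mathcal U_t)=O(\sqrt\epsilon)$. ∎

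*Proof of Proposition 5.2.* Fix $\mathfrak e=(i,s,\eta)$. The measures $\pi_{\sigma^\pm}$ are of the above form with $\mathcal U=U$ and $m=z(\sigma^\pm)$. By (5.3), so is $\hat\pi_{\mathfrak e}$, with $\mathcal U=U+\xi^2$. In that case $m=z(\mathfrak e)$, because $\nabla U$ and $\xi$ vanish there. The moment bounds follow from Lemma 6.1.

In each of the three cases, switch off the terms $W_A$ with $i\in A$, and also $\xi^2-\xi_s^2$ in the third case. By Lemma 6.1, this changes $\mathcal R$ by $O(\sqrt\epsilon)$. Site $i$ is then decoupled, and it contributes $O(\sqrt\epsilon)$ by the classical Laplace method. The remaining system is the same in the three cases. So the three values of $\mathcal R$ agree up to $O(\sqrt\epsilon)$.

For $\sigma^+$ and $\sigma^-$, this says that
$$\nu(\sigma^+)\,r^{\rm EK}(\sigma^+,\mathfrak e)=[1+O(\sqrt\epsilon)]\,\nu(\sigma^-)\,r^{\rm EK}(\sigma^-,\mathfrak e),$$
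which is Theorem 2.3-(1).

With $H=\nabla^2U(z(\mathfrak e))$, the Hessian of $U+\xi^2$ at $z(\mathfrak e)$ is $H+2\bar\lambda^{-1}Hv\otimes Hv$. Its determinant is
$$\big(1+2\,v\cdot Hv/\bar\lambda\big)\det H\sim|\det H| .$$
Therefore $\mathfrak m(\mathfrak e)\sim\nu(\sigma^+)\,r^{\rm EK}(\sigma^+,\mathfrak e)\sim\mathfrak c(\mathfrak e)$. ∎

### 6.2. Local changes of measure

*Proof of Proposition 5.3.* Let $\mathrm{Lip}_k(g)$ be the Lipschitz constant of $g$ in $x_k$, and $\mathrm{Lip}(g)$ the row vector of these constants. For $k\ne j$,
$$\nabla_kE_jg=E_j\nabla_kg-\epsilon^{-1}\mathrm{Cov}(g,\nabla_kU\,|\,x_{-j}).$$
The conditional second moment of $x_j-u_j(x)$ is at most $C\epsilon$. Hence
$$\mathrm{Lip}_k(E_jg)\le\mathrm{Lip}_k(g)+\mathrm{Lip}_j(g)\,\mathsf C_{jk},\qquad \mathsf C_{jk}=C\kappa\,\mathbf 1\{d(j,k)=1\},$$
while $\mathrm{Lip}_j(E_jg)=0$. For small $\kappa$, the row and column sums of $\mathsf C$ are at most $1/2$. Put
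$$b_{ij}=\sum_{k\in\Lambda_{2R+1}(i)}\big[(1-\mathsf C)^{-1}\big]_{kj}.$$

We claim that
$$\mathsf h-1=\sum_jg_j,\qquad E_jg_j=0,\qquad \|g_j\|_\infty\le C_R\,\epsilon^{-1}\|\mathsf h\|_\infty\,b_{ij}. \tag{6.2}$$
Apply to $\mathsf h$, one after the other, the operators $E_j$ with $j\in\Lambda_{2R}(i)$, and call the result $\mathsf h'$. The telescopic sum for $\mathsf h-\mathsf h'$ has the form required in (6.2). The function $\mathsf h'$ depends only on the sites of $\Lambda_{2R+1}(i)$. Differentiating the conditional densities shows that $\mathrm{Lip}_k(\mathsf h')\le C_R\,\epsilon^{-1}\|\mathsf h\|_\infty$.

Let $N=|\Lambda|$ and $\mathsf P=N^{-1}\sum_jE_j$. Then $\mathrm{Lip}(\mathsf Pg)\le\mathrm{Lip}(g)\,[1-(1-\mathsf C)/N]$. Since $\mathsf h'$ has mean one, the series
$$u=N^{-1}\sum_{l\ge0}(\mathsf P^l\mathsf h'-1)$$
converges uniformly. It satisfies
$$\mathrm{Lip}(u)\le\mathrm{Lip}(\mathsf h')(1-\mathsf C)^{-1},\qquad \mathsf h'-1=\sum_j(u-E_ju).$$
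As $\|u-E_ju\|_\infty\le C\,\mathrm{Lip}_j(u)$, this proves (6.2).

Finally, with all norms taken in $L^2(\pi_\sigma)$,
$$\Big|\int F^2g_j\,d\pi_\sigma\Big|=\Big|\int\big[F^2-(E_jF)^2\big]g_j\,d\pi_\sigma\Big|\le2\,\|g_j\|_\infty\,\|F\|\,\|F-E_jF\| .$$
Sum over $j$, and use $|\sqrt X-\sqrt Y|\le|X-Y|/\sqrt Y$. ∎

## Appendix A. The energy landscape

### A.1. Landscape of the potential $V$

We use standard facts from Morse theory [19] and the stable manifold theorem. Choose $\rho$ so small that the balls of radius $4\rho$ around the critical points are disjoint and the following properties hold.

For $a\in\mathcal M$, the ball $B(a,4\rho)$ lies in $D_a$, and $V$ is uniformly convex on it. Since $V$ decreases along the flow, for small $\kappa$ we have
$$V(u)\ge V(a)+c|u-a|^2\quad\text{on }D_a^\kappa . \tag{A.1}$$

For $s\in\mathcal S$, the stable manifold of $s$ splits $B(s,4\rho)$ into two parts, contained in $D_{s^-}$ and $D_{s^+}$. On this ball, $V\ge V(s^\pm)+c$, the function $V+\xi_s^2$ is uniformly convex, and
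$$V+\xi_s^2\ge V(s)+c|u-s|^2,\qquad \mathbf e_s\cdot\nabla^2V\,\mathbf e_s\le-\lambda_s/2 . \tag{A.2}$$
The constant in (A.2) does not deteriorate as $\rho$ decreases.

Next, choose $\rho'<\rho/2$ such that, whenever $(u-s)\perp\mathbf e_s$, $|u-s|\le\rho'$ and $\rho/2\le t\le2\rho$,
$$V(u)\ge V(s),\qquad V(u\pm t\mathbf e_s)\le V(s)-c,\qquad u\pm t\mathbf e_s\in D_{s^\pm}. \tag{A.3}$$

Let $\Theta(a,b)$ be the communication height of distinct minima $a$ and $b$, that is, the infimum over paths from $a$ to $b$ of the maximum of $V$. Components of sublevel sets merge only at points of $\mathcal S$. So $a$ and $b$ are joined by a chain of saddles of height at most $\Theta(a,b)$, and
$$(g_a-g_b)^2\le Ce^{\Theta(a,b)/\epsilon}\,\mathfrak d(g). \tag{A.4}$$

**Lemma A.1.** *Let $a\ne b$ and $u\in D_a^\kappa\cap D_b^\kappa$. Then $(g_a-g_b)^2\lesssim e^{V(u)/\epsilon}\mathfrak d(g)$. If $u\notin\bigcup_sB(s,\rho)$, the same bound holds with $\ll$.*

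*Proof.* Join $u$ to both basins by short segments and follow the flow. This shows that $V(u)\ge\Theta(a,b)-C\kappa$. By (A.4) and compactness, it remains to prove that $V>\Theta(a,b)$ on $(\overline D_a\cap\overline D_b)\setminus\mathcal S$.

The set $\overline D_a\cap\overline D_b$ is invariant under the flow, and $V\ge\Theta(a,b)$ on it. A point $u$ of equality is therefore critical, and it is not a minimum. Suppose that $u\notin\mathcal S$. Then $u$ has index at least two, or has index one with $u^-=u^+$. In both cases, the points near $u$ at which $V<V(u)$ lie in a single component of $\{V<V(u)\}$. Orbits starting close enough to $u$, in $D_a$ or in $D_b$, enter this component. Hence $\Theta(a,b)<V(u)$, a contradiction. ∎

**Lemma A.2.** *Let $g^a$ be the average over $B(a,\kappa)$ of a smooth function $g$ on $\mathbb T$. For every level $t$,*
$$\int_{D_a^\kappa\cap\{V\le t\}}|g-g^a|^2\lesssim\int_{\{V\le t+C\kappa\}}|\nabla g|^2,\qquad \int_{D_a^\kappa}|g-g^a|^2e^{-V/\epsilon}\lesssim\int_{\mathbb T}|\nabla g|^2e^{-V/\epsilon}.$$

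*Proof.* Cover $D_a^\kappa$ by finitely many balls $B(u,3\kappa)$ with $u\in D_a$. Join each of them to $B(a,\kappa)$ by a finite chain of overlapping balls of radius $3\kappa$, centred on the closure of the orbit of $u$. The Poincaré inequality on these balls gives
$$\int_{B(u,3\kappa)}|g-g^a|^2\le C_R\int_{\{V\le V(u)+C\kappa\}}|\nabla g|^2 .$$
Both assertions follow by summation. ∎

### A.2. Landscape of the potential $U$

The next lemma is the usual continuation from zero coupling, as in [1, 18].

**Lemma A.3.** *The critical points of $U$ are the points $z(\zeta)$, $\zeta\in\mathcal C^\Lambda$, and they depend continuously on the coupling. They satisfy:*

1. *$|z_j(\zeta)-\zeta_j|\le C\kappa$. The Hessian at $z(\zeta)$ is the block diagonal matrix $(\nabla^2V(\zeta_j))_j$, plus a matrix of range one whose row and column sums are at most $C\kappa$.*
2. *If $\zeta=\zeta'$ on $\Lambda_m(k)$, then $|z_k(\zeta)-z_k(\zeta')|\le C2^{-m}$.*
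3. *If $\zeta$ and $\zeta'$ differ only at $i$, then $\sum_{k\ne i}|z_k(\zeta)-z_k(\zeta')|\le C\kappa$.*

*The same holds on $\mathbb Z^d$.*

*Proof.* At a critical point, $|\nabla V(x_j)|\le C\kappa$, so each $x_j$ is within $C\kappa$ of some $\zeta_j\in\mathcal C$. Using the local inverse of $\nabla V$ at $\zeta_j$, the equation becomes
$$x_j=(\nabla V)^{-1}\big(-\nabla_jW(x)\big).$$
The Lipschitz matrix of the right-hand side has range one, and row and column sums at most $C\kappa$. The contraction principle gives existence, uniqueness and continuity, and (1) follows. Iterating the Lipschitz bound $m$ times gives (2). Summing it over $k\ne i$ gives (3). ∎

*Proof of Lemma 5.1.* Extend $\tau$ outside $\Lambda_{2R}(i)$ by a fixed minimum, and let $\bar H$ be the Hessian at the corresponding saddle. By Lemma A.3-(1), $\bar H$ has exactly one negative eigenvalue, $-\bar\lambda=-\lambda_s+O(\kappa)$, with a unit eigenvector $\bar v$ such that $\bar v_i=\mathbf e_s+O(\kappa)$.

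For $k\ne i$, the $k$-th block of the unperturbed matrix is positive definite. The eigenvalue equation therefore gives, for $m\ge1$,
$$\sum_{d(k,i)\ge m}|\bar v_k|\le C\kappa\sum_{d(k,i)\ge m-1}|\bar v_k| .$$
The left-hand side is thus at most $2(C\kappa)^m$.

Let $v$ be the normalized restriction of $\bar v$ to $\Lambda_R(i)$, so that $|v-\bar v|\le C2^{-R}$. By Lemma A.3-(2), the two saddles differ by at most $C2^{-R}$ at each site of $\Lambda_{R+1}(i)$. Hence $|(H-\bar H)v|\le C2^{-R}$, and so $|Hv+\bar\lambda v|\le C2^{-R}$. Since $-\lambda(\mathfrak e)$ is the only negative eigenvalue of the symmetric matrix $H$, we get $|\bar\lambda-\lambda(\mathfrak e)|\le C2^{-R}$. ∎

## References

[1] S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability. *Physica D* 43 (1990).

[2] F. Barret, A. Bovier, S. Méléard, Uniform estimates for metastable transition times in a coupled bistable system. *Electron. J. Probab.* 15 (2010).

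[3] N. Berglund, B. Fernandez, B. Gentz, Metastability in interacting nonlinear stochastic differential equations I: From weak coupling to synchronisation. *Nonlinearity* 20 (2007).

[4] L. Bertini, D. Gabrielli, C. Landim, Metastable Γ-expansion of finite state Markov chains level two large deviations rate functions. *Ann. Appl. Probab.* 34 (2024).

[5] A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, Metastability in reversible diffusion processes I. *J. Eur. Math. Soc.* 6 (2004).

[6] S. Bravyi, D. DiVincenzo, D. Loss, Schrieffer–Wolff transformation for quantum many-body systems. *Ann. Physics* 326 (2011).

[7] J. Braun, M. H. Duong, C. Ortner, Thermodynamic limit of the transition rate of a crystalline defect. arXiv:1810.11643.

[8] P. Dai Pra, Space-time large deviations for interacting particle systems. *Comm. Pure Appl. Math.* 46 (1993).

[9] G. Di Gesù, T. Lelièvre, D. Le Peutrec, B. Nectoux, Jump Markov models and transition state theory: the quasi-stationary distribution approach. *Faraday Discuss.* 195 (2016).

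[10] G. Di Gesù, D. Le Peutrec, Small noise spectral gap asymptotics for a large system of nonlinear diffusions. arXiv:1506.04434.

[11] G. Di Gesù, M. Mariani, Full metastable asymptotic of the Fisher information. *SIAM J. Math. Anal.* 49 (2017).

[12] M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* 28 (1975).

[13] R. L. Dobrushin, Prescribing a system of random variables by conditional distributions. *Theory Probab. Appl.* 15 (1970).

[14] B. Helffer, J. Sjöstrand, Semiclassical expansions of the thermodynamic limit for a Schrödinger equation. *Astérisque* 210 (1992).

[15] D. Kim, I. Seo, Gamma expansions of level two large deviation rate functionals for metastable diffusions. arXiv:2610.22117.

[16] C. Landim, J. Lee, M. Mariani, The Gamma expansion of the level two large deviation rate functional for reversible diffusion processes. arXiv preprint (2025).

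[17] C. Landim, C. Maura, Full Γ-expansion for the level-two large deviation rate functionals of non-reversible one-dimensional diffusions with periodic boundary conditions. arXiv:2606.17859.

[18] R. S. MacKay, J.-A. Sepulchre, Multistability in networks of weakly coupled bistable units. *Physica D* 82 (1995).

[19] J. Milnor, *Morse Theory*. Princeton University Press, 1963.
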